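\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ctw}{\operatorname{ctw}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\mimsup}{\operatorname{mimsup}}

\title{Optimal dynamic programming for graph homomorphisms\\ parameterized by cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$. We study the problem of finding a homomorphism to $H$, possibly with lists or costs, from a graph $G$ given with a linear layout of cutwidth $k$. Piecyk and Rz\k{a}\.zewski [STACS 2021] showed that the best base of the exponential dependence on $k$ grows with $H$, and asked for its value.

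We determine this base, without complexity assumptions, for two standard forms of dynamic programming.
\begin{itemize}
\item For \emph{pure} dynamic programming, i.e., $(\min,+)$ circuits, and every connected $H$, the optimal base is the fractional biclique cover number $\beta(H)$.
\item For \emph{algebraic} dynamic programming, over any field and along any decomposition tree, and every connected non-bipartite $H$, the optimal base is the asymptotic support rank $\rho(H)$.
\end{itemize}
The upper bounds are ordinary algorithms. We find a minimum-cost homomorphism in deterministic time $\Oh^*((\beta(H)+\eps)^k)$, and solve the list homomorphism problem in randomized time $\Oh^*((\rho(H)+\eps)^k)$. In particular, for every fixed $q$, a minimum-cost $q$-coloring can be found in time $\Oh^*(4^k)$, with no use of algebra. The optimal base for unrestricted algorithms remains open.
\end{abstract}

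\section{Introduction}

Many techniques for graphs of bounded width were first tested on the $q$-\textsc{Coloring} problem. On an $n$-vertex graph of treewidth $k$, the textbook dynamic program stores one entry for each coloring of a separator and takes time $q^k\cdot n^{\Oh(1)}$. Lokshtanov, Marx, and Saurabh~\cite{LMS} proved that the base $q$ is optimal under the Strong Exponential Time Hypothesis (SETH).

The picture changes when the parameter is the \emph{cutwidth}, which counts the edges crossing the cuts of a linear ordering of the vertices. For cutwidth $k$, Jansen and Nederlof~\cite{JN} solved $q$-\textsc{Coloring} in randomized time $2^k\cdot n^{\Oh(1)}$ and in deterministic time $2^{\omega k}\cdot n^{\Oh(1)}$, where $\omega$ is the matrix multiplication exponent. So an edge carries much less information than the color of its endpoint. Both algorithms use linear algebra, and it is natural to ask how much of the gain is due to it.

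\paragraph{Graph homomorphisms.}
A \emph{homomorphism} from $G$ to $H$ is a map $\vphi\colon V(G)\to V(H)$ that sends edges to edges. Homomorphisms to $K_q$ are exactly proper $q$-colorings. For a fixed $H$, the problem $\textsc{Hom}(H)$ asks whether a given $G$ has a homomorphism to $H$. In $\textsc{LHom}(H)$, each vertex $v$ also comes with a list of allowed images. In $\textsc{MinHom}(H)$, we are given costs $w_{v,a}\in\N$ and minimize $\sum_v w_{v,\vphi(v)}$. Each of these problems generalizes the previous one.

For treewidth, Okrasa, Piecyk, and Rz\k{a}\.zewski~\cite{OPR} found the SETH-optimal base for $\textsc{LHom}(H)$ and every $H$. For cutwidth, Piecyk and Rz\k{a}\.zewski~\cite{PR} gave a conditional lower bound in terms of induced matchings in $H$. They also extended the deterministic algorithm of~\cite{JN} to binary constraint satisfaction. Its base is $2^{\omega K}$, where $K$ bounds the number of values that one value can forbid at a neighboring variable. These bounds are far apart, which led them to the following problem.

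\begin{question}[Piecyk, Rz\k{a}\.zewski~\cite{PR}]\label{q}
For a given $H$, what is the optimal base for homomorphism problems parameterized by cutwidth?
\end{question}

The closest work is by Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski~\cite{GMNPR}. They introduced $\mimsup(H)$, the growth rate of induced matchings in Kronecker powers of the adjacency matrix. They conjectured that, after a preprocessing of $H$, this is the answer, and proved the SETH lower bound for projective cores. They also showed that representative sets of size $\mimsup(H)^k$ exist, but no fast way of finding them is known. Finally, they extended the method of~\cite{JN} to targets of small \emph{support rank} $\sr(H)$. This is the least rank of a matrix with the same zero pattern as the adjacency matrix.

\paragraph{Models of dynamic programming.}
We approach Question~\ref{q} through unconditional bounds for explicit classes of algorithms. Such bounds have gained interest since the recent announcements that the Exponential Time Hypothesis is false; see the discussion by Lampis and Vasilakis~\cite{LV}.

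A \emph{pure} dynamic program combines the input costs using only minimum and addition. It is modeled by a \emph{tropical circuit}~\cite{JS,Jukna}. The circuit may depend on $G$ in any way and need not follow a decomposition. For treewidth and pathwidth, lower bounds in this model were proved by Korhonen~\cite{Kor} and by Kluk and Nederlof~\cite{KN}. Berkholz and Vinall-Smeeth~\cite{BV} studied related circuits for homomorphisms to large targets.

An \emph{algebraic} dynamic program computes, along a decomposition tree, a polynomial whose monomials are the solutions. Any field and any non-zero coefficients are allowed, so non-solutions may cancel out. A random substitution then tests whether some solution respects the lists. The randomized algorithm of~\cite{JN} is of this kind.

\paragraph{Our results.}
We answer Question~\ref{q} in both models. Throughout, $H$ is a fixed connected graph with at least one edge, and loops in $H$ are allowed. As in~\cite{PR}, let $\mathcal C_g$ consist of the subcubic bipartite graphs in which the girth and all distances between vertices of degree $3$ are at least $g$.

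For pure dynamic programming, the answer is the fractional biclique cover number $\beta(H)$. It is a rational number, given by a linear program.

\begin{theorem}\label{thm:pure}
Let $0<\eps<1$.
\begin{enumerate}[a)]
\item Given an $n$-vertex graph $G$ with a linear layout of width $k$, in deterministic time $(\beta(H)+\eps)^k\cdot n^{\Oh(1)}$ we can construct a tropical circuit for $(G,H)$, or report that $G$ has no homomorphism to $H$. Hence $\textsc{MinHom}(H)$ can be solved with this number of operations.
\item For every fixed $g$ and every $k\ge1$, there is a planar graph $G\in\mathcal C_g$ with $\Oh(k^2)$ vertices and $\ctw(G)\le k+1$, such that every tropical circuit for $(G,H)$ has at least $(\beta(H)-\eps)^k$ gates.
\end{enumerate}
\end{theorem}

For algebraic dynamic programming, the answer is the asymptotic support rank $\rho(H)$, i.e., the growth rate of the support rank under Kronecker powers. It is at most $\min\{\sr(H),\beta(H)\}$.

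\begin{theorem}\label{thm:alg}
Let $\eps>0$.
\begin{enumerate}[a)]
\item If an $n$-vertex graph $G$ has a linear layout of width $k$, then $(G,H)$ has an algebraic program of width $(\rho(H)+\eps)^k\cdot n^{\Oh(1)}$. Given the layout, $\textsc{LHom}(H)$ can be solved within the same time bound by a randomized algorithm with one-sided error.
\item Let $H$ be non-bipartite. For every fixed $g$ and every $k\ge1$, there is a planar graph $G\in\mathcal C_g$ with $\Oh(k^2)$ vertices and $\ctw(G)\le k+1$, such that every algebraic program for $(G,H)$, over any field, has width at least $\rho(H)^k$.
\end{enumerate}
\end{theorem}

In both theorems, the degree of the polynomial factor depends on $H$ and $\eps$.

For $q\ge3$ we have $\beta(K_q)=4-2/\lceil q/2\rceil$ and $\rho(K_q)=2$. So algebra is not needed to make the base independent of $q$, but pure dynamic programming cannot reach the base $2$. The method behind Theorem~\ref{thm:pure}~a) also gives the following.

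\begin{corollary}\label{cor:apps}
Fix $q\ge3$, and assume that the instance comes with a linear layout of width $k$.
\begin{enumerate}[a)]
\item A minimum-cost list $q$-coloring can be found in deterministic time $4^k\cdot n^{\Oh(1)}$.
\item Consider binary constraint satisfaction with domains of size at most $q$, where each value forbids at most $K\ge1$ values of each neighboring variable. A minimum-cost solution can be found in deterministic time $(e(K+1))^k\cdot n^{\Oh(1)}$.
\item The number of list $q$-colorings can be approximated within a factor $1+\delta$ in randomized time $c^k\cdot(n/\delta)^{\Oh(1)}$, where $c$ does not depend on $q$.
\end{enumerate}
\end{corollary}

For fixed domains, part a) gives the base that the deterministic algorithm of~\cite{JN} would have if $\omega=2$. Part b) replaces the base $2^{\omega K}$ of~\cite{PR} by one that is linear in $K$. Part c) contrasts with exact counting, for which the SETH-optimal base is $q$~\cite{GMNS}.

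Finally, we show that the invariants above are different from one another.

\begin{theorem}\label{thm:sep}
We always have $\mimsup(H)\le\rho(H)\le\min\{\sr(H),\beta(H)\}$. Moreover:
\begin{enumerate}[a)]
\item For every $d\ge1$ there is a non-bipartite $H$ with $\beta(H)=|V(H)|=4^d-1$ and $\rho(H)\le2d$.
\item For every $\eps>0$ there is $H$ with $\rho(H)\le3+\eps$ and $\sr(H)\ge4$.
\item For every $0<\eps<1$, the ratio $\rho(H)/\mimsup(H)^{2-\eps}$ is unbounded over non-bipartite $H$.
\end{enumerate}
\end{theorem}

By part b), our algorithm goes below the support rank. By part c), neither model attains the base $\mimsup(H)$ for all $H$.

We stress that our lower bounds concern the two models only. They do not cover algorithms that inspect the lists or costs and then discard table entries, as representative set methods do. Thus we neither prove nor refute the conjecture of~\cite{GMNPR}.

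\paragraph{Techniques.}
Both $\beta$ and $\rho$ measure the cost per edge of encoding many edges together. The obstacle is that edges enter and leave the cut one at a time, so a group with a common code may be broken up for most of its life. We group the edges so that, at every moment, almost all crossing edges belong to intact groups. This is an adaptation of the boxing argument of Buchsbaum, Karloff, Kenyon, Reingold, and Thorup~\cite{BKKRT} for dynamic storage allocation.

For tropical circuits, the obstacle is that different homomorphisms may use different cuts of $G$. We construct one random homomorphism under which every edge of $G$ is almost as hard to encode as possible.

\section{Notation and preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,\ldots\}$, and $\log$ has base $2$. Instance graphs $G$ are simple and have $n\ge2$ vertices.

\subsection{Layouts and decomposition trees}

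A \emph{linear layout} of $G$ is an ordering $v_1,\ldots,v_n$ of its vertices. Its \emph{width} is the largest number of edges between a prefix and the remaining vertices. The least possible width is the \emph{cutwidth} $\ctw(G)$.

A \emph{decomposition tree} of $G$ is a rooted tree with leaf set $V(G)$, in which every inner node has two children. By $S_t$ we denote the set of leaves in the subtree of a node $t$.

\subsection{The two models}

\begin{definition}[Tropical circuit]
A \emph{tropical circuit} is an acyclic circuit whose input gates are variables $w_{v,a}$, for $v\in V(G)$ and $a\in V(H)$, or real constants. Every other gate computes the minimum or the sum of two earlier gates. It is a circuit \emph{for $(G,H)$} if, for all values $w_{v,a}\in\N$, it outputs the minimum of $\sum_v w_{v,\vphi(v)}$ over all homomorphisms $\vphi\colon G\to H$.
\end{definition}

\begin{definition}[Algebraic program]
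An \emph{algebraic program} over a field $\F$ consists of a decomposition tree of $G$ and a table of polynomials at each node. The table at a leaf $v$ consists of the variables $z_{v,a}$ for $a\in V(H)$. Each entry at an inner node is a linear combination of products $f_1f_2$, where $f_i$ is an entry at the $i$-th child. It is a program \emph{for $(G,H)$} if some entry at the root equals
\begin{equation}\label{eq:poly}
\sum_{\vphi\colon V(G)\to V(H)}c_\vphi\prod_{v\in V(G)}z_{v,\vphi(v)},
\end{equation}
where $c_\vphi\neq0$ exactly when $\vphi$ is a homomorphism. The \emph{width} of the program is the size of its largest table.
\end{definition}

\subsection{Main invariants}

Let $A$ be a non-zero $0/1$ matrix. Its Kronecker power $A^{\otimes b}$ is indexed by $b$-tuples, with $A^{\otimes b}[x,y]=\prod_i A[x_i,y_i]$. A \emph{rectangle} of $A$ is a set $P\times Q$ of positions that all contain $1$. The \emph{support} of a matrix is the $0/1$ matrix indicating its non-zero entries.

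\begin{definition}[$\beta$, $\sr$, $\rho$, and $\mimsup$]
By $\beta(A)$ we denote the least total weight of a non-negative weighting of rectangles that covers every $1$-entry with weight at least $1$. By $\sr(A)$ we denote the least rank of a matrix with support $A$, over all fields. We set
\[
\rho(A):=\inf_{b\ge1}\sr(A^{\otimes b})^{1/b},\qquad
\mimsup(A):=\lim_{b\to\infty}\operatorname{mim}(A^{\otimes b})^{1/b},
\]
where $\operatorname{mim}$ is the largest order of a permutation submatrix. The limit exists because $\operatorname{mim}$ is supermultiplicative.
\end{definition}

Let $A_H$ be the biadjacency matrix of $H$ if $H$ is bipartite, and its adjacency matrix otherwise. The invariants of $H$ are those of $A_H$. In both cases, the bipartite graph with biadjacency matrix $A_H$ is connected.

We use two standard facts on fractional covers~\cite{Lov,KKN}.

\begin{lemma}\label{lem:cover}
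Let $A$ have at most $h$ rows and at most $h$ columns, and let $\beta=\beta(A)$.
\begin{enumerate}[(1)]
\item There is a probability distribution on the $1$-entries of $A$ under which every rectangle has probability at most $1/\beta$.
\item The $1$-entries of $A^{\otimes b}$ can be covered by $r=\lfloor2b\beta^b\ln h\rfloor+1$ rectangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is linear programming duality. For (2), normalize an optimal weighting to a probability distribution, and take the product of $b$ independent rectangles drawn from it. This product covers a given $1$-entry of $A^{\otimes b}$ with probability at least $\beta^{-b}$. After $r$ independent repetitions, the expected number of uncovered $1$-entries is at most $h^{2b}\exp(-r/\beta^b)<1$.
\end{proof}

\section{Lower bounds}

Both lower bounds use the same instances. We first state their properties.

\begin{definition}[Wide set]
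Let $\Phi$ be a random homomorphism from $G$ to $H$. A set $S\subseteq V(G)$ is \emph{$(k,\delta)$-wide} if there are edges $u_1v_1,\ldots,u_kv_k$ of $G$, with $u_i\in S$ and $v_i\notin S$, such that:
\begin{enumerate}[(W1)]
\item the pairs $(\Phi(u_i),\Phi(v_i))$, for $i\in[k]$, are mutually independent,
\item if $P,Q\subseteq V(H)$ and each vertex of $P$ is adjacent to each vertex of $Q$, then for every $i$
\[
\Pr[\Phi(u_i)\in P\text{ and }\Phi(v_i)\in Q]\le\frac{1/\beta(H)+\delta}{1-\delta},
\]
\item if $H$ is non-bipartite and $xy\in E(H)$, then $\Pr[\Phi(u_i)=x\text{ and }\Phi(v_i)=y]>0$ for every $i$.
\end{enumerate}
\end{definition}

\begin{lemma}[Construction of the hard instances]\label{lem:hard}
Fix $0<\delta<1$ and $g\in\N$. For every $k\ge1$ there are a planar graph $G\in\mathcal C_g$, with $\Oh(k^2)$ vertices and $\ctw(G)\le k+1$, and a random homomorphism $\Phi\colon G\to H$, such that every decomposition tree of $G$ has a node $t$ for which $S_t$ is $(k,\delta)$-wide.
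\end{lemma}

We prove the lemma in Section~\ref{sec:hard}. Let us first see how it is used.

\subsection{Lower bound for pure dynamic programming}

The first two steps below follow the classical decomposition argument for monotone circuits~\cite{JS,Jukna}.

\begin{proof}[Proof of Theorem~\ref{thm:pure}~b)]
Choose $\delta>0$ with $(1-\delta)/(1/\beta(H)+\delta)\ge\beta(H)-\eps$, and take $G$ and $\Phi$ from Lemma~\ref{lem:hard}. Consider a tropical circuit for $(G,H)$. For a partial map $\vphi$ from $V(G)$ to $V(H)$, let $\chi_\vphi\in\N^{V(G)\times V(H)}$ be the indicator vector of the pairs $(v,\vphi(v))$.

\medskip\noindent\textbf{Step 1. Vectors produced by the circuit.}
With each gate $\gamma$ we associate a finite set $Z_\gamma$ of vectors. A variable gives its unit vector, and a constant gives the zero vector. A minimum gate gives the union of the two sets, and a sum gate gives their Minkowski sum. By induction, $\gamma$ computes $\min_{p\in Z_\gamma}(\langle p,w\rangle+c_{\gamma,p})$ for some real numbers $c_{\gamma,p}$.

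Let $Z$ be the set at the output gate. Replacing $w$ by $\lambda w$ for large integers $\lambda$ and dividing by $\lambda$, we obtain in the limit
\begin{equation}\label{eq:trop}
\min_{p\in Z}\langle p,w\rangle=\min_{\vphi\colon G\to H}\langle\chi_\vphi,w\rangle\qquad\text{for all }w\in\N^{V(G)\times V(H)}.
\end{equation}
This has two consequences.
\begin{enumerate}[(i)]
\item For each $p\in Z$ there is a homomorphism $\psi$ with $p\ge\chi_\psi$ coordinatewise.
\item For each homomorphism $\vphi$ we have $\chi_\vphi\in Z$.
\end{enumerate}
For (i), apply~\eqref{eq:trop} with $w$ equal to $0$ on the non-zero coordinates of $p$ and $1$ elsewhere. For (ii), let $w$ be $1$ on the non-zero coordinates of $\chi_\vphi$ and $2$ elsewhere. Then some $p\in Z$ has $\langle p,w\rangle=n$. By (i), $p\ge\chi_\psi$ for a homomorphism $\psi$. This forces $\psi=\vphi$ and $p=\chi_\vphi$.

\medskip\noindent\textbf{Step 2. Assigning homomorphisms to gates.}
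For each homomorphism $\vphi$, fix a derivation of $\chi_\vphi\in Z$. This is a tree obtained by unfolding the circuit from the output, following one predecessor at each minimum gate and both at each sum gate. Every node of the derivation produces a vector $\chi_{\vphi|S}$ for some $S\subseteq V(G)$.

Delete the nodes with $S=\emptyset$ and suppress the nodes with one child. What remains is a decomposition tree of $G$, so some node has a wide set. Denote this set by $S(\vphi)$, and the corresponding gate by $\gamma(\vphi)$.

Suppose that $\gamma(\vphi)=\gamma(\psi)$. Substituting the subderivation chosen for $\psi$ into the derivation for $\vphi$ gives
\[
\chi_\vphi-\chi_{\vphi|S(\vphi)}+\chi_{\psi|S(\psi)}\in Z.
\]
By (i), this vector has a non-zero coordinate at every vertex of $G$. Hence $S(\vphi)\subseteq S(\psi)$, and by symmetry the two sets are equal. So the vector describes the map that agrees with $\psi$ on this set and with $\vphi$ elsewhere. By (i) again, this map is a homomorphism.

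\medskip\noindent\textbf{Step 3. Each gate has small probability.}
Fix a gate $\gamma$ to which some homomorphism is assigned. Let $S$ be the common wide set, with edges $u_iv_i$, and define
\[
P_i:=\{\psi(u_i):\gamma(\psi)=\gamma\},\qquad Q_i:=\{\vphi(v_i):\gamma(\vphi)=\gamma\}.
\]
By Step 2, each vertex of $P_i$ is adjacent to each vertex of $Q_i$. Properties (W1) and (W2) now give
\[
\Pr[\gamma(\Phi)=\gamma]\le\prod_{i=1}^k\Pr[\Phi(u_i)\in P_i\text{ and }\Phi(v_i)\in Q_i]\le(\beta(H)-\eps)^{-k}.
\]
These probabilities sum to $1$ over all gates, which proves the bound.
\end{proof}

\begin{remark}
The same bound holds for monotone Boolean circuits that solve $\textsc{LHom}(H)$ on $G$ from the indicator bits of the lists, provided that the two subcircuits below each conjunction share no variable. Indeed, the produced vectors are then $0/1$ vectors. Each describes an accepted list assignment, which gives (i). Singleton lists give (ii), and Steps 2 and 3 are unchanged.
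\end{remark}

\subsection{Lower bound for algebraic dynamic programming}

Here we use the coefficient matrix method, which goes back to Nisan~\cite{Nisan}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}~b)]
Take $G$ and $\Phi$ from Lemma~\ref{lem:hard} with $\delta=1/2$. Consider an algebraic program for $(G,H)$ over $\F$, computing a polynomial $f$ of the form~\eqref{eq:poly}. Let $t$ be a node such that $S=S_t$ is wide, with edges $u_iv_i$. Let $f_1,\ldots,f_d$ be the table at $t$.

By induction along the path from $t$ to the root, $f=\sum_{j=1}^d f_jf'_j$, where each $f'_j$ involves only variables of vertices outside $S$. Let $C$ be the matrix with rows indexed by maps $\sigma\colon S\to V(H)$, columns indexed by maps $\tau\colon V(G)\setminus S\to V(H)$, and entries $C[\sigma,\tau]=c_{\sigma\cup\tau}$. Each product $f_jf'_j$ contributes a matrix of rank at most $1$, so $C$ has rank at most $d$.

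Extend $\F$ by independent indeterminates $\xi_\sigma$ and $\eta_\tau$. For $x,y\in V(H)^k$, define
\[
M[x,y]:=\sum_{\sigma:\ \sigma(u_i)=x_i\ \forall i}\ \ \sum_{\tau:\ \tau(v_i)=y_i\ \forall i}\xi_\sigma\,C[\sigma,\tau]\,\eta_\tau.
\]
The matrix $M$ is obtained by multiplying $C$ by a matrix on each side, so its rank is at most $d$. The monomials $\xi_\sigma\eta_\tau$ are distinct. Thus $M[x,y]\ne0$ if and only if some homomorphism maps $u_i$ to $x_i$ and $v_i$ to $y_i$ for all $i$. By (W1) and (W3), this happens exactly when $x_iy_i\in E(H)$ for all $i$. So $M$ has support $A_H^{\otimes k}$, and $d\ge\sr(A_H^{\otimes k})\ge\rho(H)^k$.
\end{proof}

\section{Construction of the hard instances}\label{sec:hard}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $X$ and $Y$ be the row and column sets of $A_H$, regarded as disjoint sets.

\medskip\noindent\textbf{Step I. A random walk.}
Take the distribution from Lemma~\ref{lem:cover}~(1) with weight $1-\delta$, and the uniform distribution on the $1$-entries with weight $\delta$. Their mixture $\nu$ is positive on every $1$-entry, and gives each rectangle probability at most $1/\beta(H)+\delta$. Let $\pi$ and $\pi'$ be its marginals on $X$ and $Y$.

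Consider the Markov chain on $X\cup Y$ with transition probabilities
\[
T(x,y)=\nu(x,y)/\pi(x),\qquad T(y,x)=\nu(x,y)/\pi'(y)\qquad(x\in X,\ y\in Y).
\]
When it starts from $\pi$, the entry of $A_H$ used in any given step has distribution $\nu$. The two-step chain on $X$ is irreducible, because the bipartite graph of $A_H$ is connected. It is aperiodic, because it can stay in place. So we can fix an even $L\ge\max\{g,2\}$, independent of $k$, such that
\begin{equation}\label{eq:mix}
T^L(x,x')\ge(1-\delta)\,\pi(x')\qquad\text{for all }x,x'\in X.
\end{equation}

\medskip\noindent\textbf{Step II. The graph.}
Start with vertices $a_{i,j}$ and $b_{i,j}$ for $i\in[k]$ and $j\in[3k]$. Add the edges
\[
a_{i,j}b_{i,j},\qquad b_{i,j}a_{i,j+1},\qquad b_{i,j}a_{i+1,j}
\]
whenever the indices are in range. This is a piece of the hexagonal grid. We obtain $G$ by replacing each edge with a path of length $L$, called a \emph{segment}. Then $G$ is planar, belongs to $\mathcal C_g$, and has $\Oh(k^2)$ vertices.

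The $i$-th \emph{row} is the path through $a_{i,1},b_{i,1},\ldots,a_{i,3k},b_{i,3k}$. The $j$-th \emph{column} is the path through $a_{1,j},b_{1,j},\ldots,a_{k,j},b_{k,j}$. The rows are pairwise vertex-disjoint, and so are the columns. Every row meets every column, and every edge lies in a row or a column.

Order the original vertices column by column, following each column along its path. Insert the inner vertices of each segment between its ends, in their natural order. Every row and every column is monotone in this layout, and different columns occupy disjoint intervals. So a cut is crossed by at most one edge of each row and at most one further edge. Hence $\ctw(G)\le k+1$.

\medskip\noindent\textbf{Step III. The random homomorphism.}
Color the original vertices independently according to $\pi$. Then, independently for each segment, color it by a walk of the chain conditioned on the colors of its two ends. Reading elements of $X$ and $Y$ as vertices of $H$, we obtain a random homomorphism $\Phi$.

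A fixed segment receives the walk $x_0,\ldots,x_L$ with probability
\[
\frac{\pi(x_0)\,\pi(x_L)}{T^L(x_0,x_L)}\prod_{j=1}^LT(x_{j-1},x_j)\ \le\ \frac1{1-\delta}\cdot\pi(x_0)\prod_{j=1}^LT(x_{j-1},x_j),
\]
by~\eqref{eq:mix}. Therefore the entry of $A_H$ used by any fixed edge of $G$ has a distribution bounded pointwise by $\nu/(1-\delta)$. Every $1$-entry has positive probability, as it can be extended to a walk. So every edge of $G$, in either direction, satisfies (W2) and (W3). Moreover, vertex-disjoint segments are colored independently, so edges chosen from such segments satisfy (W1).

Say that $S$ \emph{splits} a path if the path has vertices both in $S$ and outside $S$. Such a path contains an edge leaving $S$. We conclude that a set which splits all $k$ rows, or at least $k$ columns, is wide.

\medskip\noindent\textbf{Step IV. Finding a wide set.}
We use a simple form of the tangle argument for grids~\cite{RS}. Suppose that some decomposition tree has no wide set, and consider $S=S_t$. Some row is not split by $S$. Every unsplit column meets this row, so all unsplit columns lie on the same side of $S$. Fewer than $k$ columns are split. Hence either $S$ meets fewer than $k$ columns, and we call it \emph{small}, or it contains more than $2k$ columns, and we call it \emph{large}.

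The set at the root is large, and no singleton is. Take a lowest node with a large set. The sets at its two children are small, so their union meets fewer than $2k$ columns. This is a contradiction.
\end{proof}

\section{Algorithms parameterized by cutwidth}

We work with binary constraint satisfaction. Fix a finite family $\cA$ of non-zero $0/1$ matrices, each with at most $h$ rows and at most $h$ columns. An \emph{$\cA$-instance} consists of a graph $G$ with a linear layout of width $k$, a domain $D_v$ of size at most $h$ for each vertex, and a matrix $A_{uv}\in\cA$ for each edge $uv$ with $u$ before $v$. The rows and columns of $A_{uv}$ are indexed by $D_u$ and $D_v$. A \emph{solution} chooses values $\vphi(v)\in D_v$ so that $A_{uv}[\vphi(u),\vphi(v)]=1$ for every edge.

\subsection{General setting and auxiliary results}

Let $G$ have $m\ge1$ edges. We scan the layout, and at each vertex we first \emph{close} the edges to earlier vertices and then \emph{open} the edges to later vertices, one at a time. This gives events numbered $1,\ldots,2m$. An edge $e$ is opened by event $\ell(e)$ and closed by event $r(e)$. It is \emph{live} at time $t\in\{0,\ldots,2m\}$ if $\ell(e)\le t<r(e)$. The edges live at a given time all cross one cut of the layout, so there are at most $k$ of them.

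\begin{definition}[Box]
Fix $b\ge1$. A \emph{box} is a non-empty set of at most $b$ edges that are all live at some common time. At time $t$, a box is \emph{idle} if none of its edges is live, \emph{full} if it has $b$ live edges, and \emph{partial} otherwise.
\end{definition}

Note that all edges of a box are opened before any of them is closed. The next lemma is our version of the boxing argument of~\cite{BKKRT}.

\begin{lemma}\label{lem:box}
Let $b,s\ge1$ be integers. Every set $E'\subseteq E(G)$ can be partitioned in polynomial time into boxes, so that at every time $t$ the number of partial boxes is at most
\[
\frac{k_t}{bs}+(s+2)(\log(2m)+1),
\]
where $k_t$ is the number of edges of $E'$ that are live at time $t$.
\end{lemma}

\begin{proof}
First suppose that all edges of $E'$ are live at a common time $t_0$. In this case we show the bound $k_t/(bs)+s+2$.

We successively remove from $E'$ sets $L_1,R_1,L_2,R_2,\ldots$, called \emph{strips}. The strip $L_i$ consists of the $bs$ remaining edges that are opened first. The strip $R_i$ consists of the $bs$ remaining edges that are closed last. If fewer than $bs$ edges remain, the current strip takes all of them, and the later strips are empty.

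Sort each $L_i$ by closing time and each $R_i$ by opening time. Cut each sorted strip into consecutive boxes of size $b$. At most one box in total has fewer than $b$ edges, and we count it separately. Any other box is partial only if it is \emph{mixed}, i.e., contains both a live and a non-live edge.

\smallskip\emph{Case 1: $t\le t_0$.} Now $e$ is live exactly when $\ell(e)\le t$. Let $i$ be the least index such that $L_i$ does not consist of $bs$ live edges. Then $i-1\le k_t/(bs)$. The strips after $L_i$ have no live edges: either they are empty, or their edges are opened after a non-live edge of $L_i$. The strips $L_1,\ldots,L_{i-1}$ have no mixed boxes, and $L_i$ has at most $s$ boxes. Each of $R_1,\ldots,R_{i-1}$ has at most one mixed box, because it is sorted by opening time. This gives at most $s+i-1$ mixed boxes.

\smallskip\emph{Case 2: $t>t_0$.} Now $e$ is live exactly when $r(e)>t$. Let $i$ be the least index such that $R_i$ does not consist of $bs$ live edges. As before, $i-1\le k_t/(bs)$, and the strips after $R_i$ have no live edges. There are no mixed boxes in $R_1,\ldots,R_{i-1}$, at most $s$ in $R_i$, and at most one in each of $L_1,\ldots,L_i$. This gives at most $s+i$ mixed boxes.

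\smallskip
Adding the one small box, we get at most $k_t/(bs)+s+2$ partial boxes in both cases.

For general $E'$, start with the range of times $[2m]$ and take its middle element $t_0$. Apply the construction above to the edges live at $t_0$. Every other edge is live only before $t_0$ or only after $t_0$, and we recurse on these two groups with the two halves of the range. A time $t$ belongs to at most $\log(2m)+1$ ranges of the recursion, and boxes created for other ranges are idle at $t$. The edge sets handled in different ranges are disjoint, so summing the bounds proves the lemma.
\end{proof}

\subsection{Algorithm}

Let $\mathbb S$ be a fixed finite field or the Boolean semiring $(\{0,1\},\vee,\wedge)$. A \emph{branching program} is an acyclic digraph with a source and a sink, whose arcs are labeled by variables $z_{v,a}$ or by elements of $\mathbb S$. It computes the sum, over all paths from the source to the sink, of the product of the labels.

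\begin{theorem}\label{thm:bp}
Fix $b$ and $r$. Suppose that for every $A\in\cA$ there are matrices $U_A,V_A$ over $\mathbb S$, with $r$ columns and $r$ rows respectively, such that $U_AV_A$ has support $A^{\otimes b}$. Fix $c>r^{1/b}$. Given an $\cA$-instance, in deterministic time $c^k\cdot n^{\Oh(1)}$ we can construct a branching program computing
\[
\sum_\vphi c_\vphi\prod_v z_{v,\vphi(v)},
\]
where $c_\vphi\ne0$ exactly when $\vphi$ is a solution. The program is layered, and every path from the source to the sink reads one variable of each vertex, in the order of the layout.
\end{theorem}

\begin{proof}
Put $Q:=rh^{2b}$, and choose $s$ so large that $r^{1/b}Q^{1/(bs)}\le c$. For each $A\in\cA$, apply Lemma~\ref{lem:box} to the edges whose matrix is $A$.

We give each box $B$ a \emph{register}. At each event of $B$, the register reads the value of the current vertex and makes a weighted move to a new state. Fix an order of the edges of $B$. During the first $|B|$ events, the register learns the tuple $x$ of values at their earlier endpoints. During the last $|B|$ events, it learns the tuple $y$ of values at their later endpoints. It starts and ends in a single empty state.

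Suppose that $|B|=b$ and that the edges of $B$ have matrix $A$. The register works as follows.
\begin{itemize}
\item Before the $b$-th event, it stores the values read so far.
\item At the $b$-th event, it knows $x$. It forgets $x$ and may move to any state $i\in[r]$, with weight $U_A[x,i]$.
\item Afterwards, it stores $i$ and the values read since then.
\item At the last event, it knows $y$ and moves to the empty state, with weight $V_A[i,y]$.
\end{itemize}
All other moves have weight $1$. So the total weight of its runs on $(x,y)$ is $(U_AV_A)[x,y]$.

If $|B|<b$, the register stores everything it reads. Its last move has weight $1$ if all constraints in $B$ are satisfied, and $0$ otherwise. In both cases, the total weight $\mu_B(\vphi)$ of the runs on an assignment $\vphi$ is non-zero exactly when $\vphi$ satisfies all constraints in $B$.

A \emph{configuration} at time $t$ specifies a state for each register. For each vertex $v$, in the order of the layout, we add the following layers.
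\begin{enumerate}[(1)]
\item From each configuration $\sigma$, add an arc labeled $z_{v,a}$ to a node $(\sigma,a)$, for every $a\in D_v$.
\item For each event at $v$, add a layer of arcs $(\sigma,a)\to(\sigma',a)$. They correspond to the moves of the affected register on reading $a$, and are labeled by the weights of these moves.
\item From each node $(\sigma,a)$, add an arc labeled $1$ to a new copy of $\sigma$.
\end{enumerate}
The source and the sink are the initial and final empty configurations. A path between them is an assignment $\vphi$ together with one run of each register on $\vphi$. By commutativity and distributivity, $c_\vphi=\prod_B\mu_B(\vphi)$. This is non-zero exactly for solutions.

It remains to count configurations. An idle box has one state, a full box has $r$ states, and a partial box has at most $Q$ states. At most $k/b$ boxes are full at any time. By Lemma~\ref{lem:box}, the number of configurations at any time is at most
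\[
r^{k/b}\cdot Q^{k/(bs)}\cdot Q^{|\cA|(s+2)(\log(2m)+1)}\le c^k\cdot n^{\Oh(1)}.
\]
There are $\Oh(n+m)$ layers, and every node has at most $\max\{h,r\}$ outgoing arcs. So the program can be written down in the claimed time. If $G$ has no edges, the same construction works with no registers.
\end{proof}

\begin{corollary}\label{cor:bool}
Fix $c>\max_{A\in\cA}\beta(A)$. Given an $\cA$-instance, in deterministic time $c^k\cdot n^{\Oh(1)}$ we can construct a branching program whose paths from the source to the sink spell exactly the solutions, possibly with repetitions. If a solution exists, we can also construct a $(\min,+)$ circuit computing the minimum cost of a solution within the same time bound.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cover}~(2), for large $b$ there is $r<c^b$ such that each $A^{\otimes b}$ is covered by $r$ rectangles. Such a cover is a factorization over the Boolean semiring. Apply Theorem~\ref{thm:bp}. Then delete the arcs labeled $0$ and all nodes that lie on no remaining path from the source to the sink.

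Give each arc labeled $z_{v,a}$ the length $w_{v,a}$, and each other arc the length $0$. The minimum cost of a solution is the length of a shortest path from the source to the sink. The usual recurrence for shortest paths in an acyclic digraph is the required circuit.
\end{proof}

\subsection{Application: homomorphisms}

Let $\cA=\{A_H,A_H^{\mathsf T}\}$. If $H$ is non-bipartite, the homomorphisms from $G$ to $H$ are the solutions of a single $\cA$-instance.

If $H$ is bipartite, we may assume that $G$ is bipartite too. Each component of $G$ gives two $\cA$-instances, one for each way of matching its bipartition classes with those of $H$. Both use the induced layout, and their solution sets are disjoint. We join their two programs in parallel, and join the components in series. So in both cases, Theorem~\ref{thm:bp} and Corollary~\ref{cor:bool} apply to the set of all homomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:pure}~a)]
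Apply Corollary~\ref{cor:bool} with $c=\beta(H)+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}~a)]
Choose $b$ such that $r:=\sr(A_H^{\otimes b})<(\rho(H)+\eps)^b$. Over some field, there is a product $UV$ with inner dimension $r$ and support $A_H^{\otimes b}$.

We may take this field to be finite. Indeed, consider the subring generated by the entries of $U$ and $V$ and the inverses of the non-zero entries of $UV$. Its quotient by a maximal ideal is a field that is finitely generated as a ring, and such a field is finite. Passing to the quotient preserves the support of $UV$.

Transposing gives a factorization for $A_H^{\mathsf T}$. By Theorem~\ref{thm:bp}, we obtain a branching program of size $(\rho(H)+\eps)^k\cdot n^{\Oh(1)}$ for a polynomial of the form~\eqref{eq:poly}.

Consider the polynomials computed at the nodes of the layer that follows a vertex $v$. Each is a linear combination of products $fz_{v,a}$, where $f$ is computed at the layer preceding $v$. So these layers are the tables of an algebraic program whose tree adds one vertex at a time.

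To solve $\textsc{LHom}(H)$, set $z_{v,a}=0$ whenever $a$ is not on the list of $v$. The resulting polynomial has degree at most $n$, and it is non-zero exactly for yes-instances. Evaluate it at a uniformly random point of an extension field with at least $3n$ and at most $\Oh(n)$ elements. By the Schwartz--Zippel lemma, a non-zero polynomial gives a non-zero value with probability at least $2/3$.
\end{proof}

\subsection{Application: colorings and binary constraints}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
a) The rectangles of $A_{K_q}$ are the products of two disjoint sets. They have at most $\lfloor q^2/4\rfloor$ entries, and the largest ones cover all $q(q-1)$ ones equally often. Hence
\[
\beta(K_q)=\frac{q(q-1)}{\lfloor q^2/4\rfloor}=4-\frac2{\lceil q/2\rceil}<4.
\]
Apply Corollary~\ref{cor:bool} with $c=4$, delete the arcs that violate the lists, and find a shortest path.

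b) Let $A$ have at most $K$ zeros in each row. Select each column independently with probability $1/(K+1)$, and take all rows that have no zero in the selected columns. This random rectangle contains a given $1$-entry with probability at least
\[
\frac1{K+1}\left(1-\frac1{K+1}\right)^K>\frac1{e(K+1)}.
\]
So $\beta(A)<e(K+1)$. There are finitely many such matrices with at most $q$ rows and columns, and an all-zero constraint can be rejected at once. Thus Corollary~\ref{cor:bool} applies.

c) Regard the constant arcs of the program from a) as empty transitions. We obtain a nondeterministic finite automaton of size $4^k\cdot n^{\Oh(1)}$ whose accepted words are exactly the list $q$-colorings. Empty transitions can be removed in polynomial time. Arenas, Croquevielle, Jayaram, and Riveros~\cite{ACJR} gave a randomized algorithm that approximates the number of accepted words of length $n$ within a factor $1+\delta$. Its running time is polynomial in the size of the automaton, $n$, and $1/\delta$. This gives the claim.
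\end{proof}

\section{Conclusion}

\subsection{Comparison of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The inequality $\rho(H)\le\sr(H)$ is the case $b=1$ of the definition. Summing the indicator matrices of the rectangles from Lemma~\ref{lem:cover}~(2) over $\mathbb Q$ gives $\rho(H)\le\beta(H)$. If $M$ has support $A_H^{\otimes b}$, then $\operatorname{mim}(A_H^{\otimes bj})\le\operatorname{rank}(M)^j$ for every $j$. Hence $\mimsup(H)\le\rho(H)$.

\medskip\noindent\textbf{Part a).}
Let the vertices of $H$ be the non-zero vectors of $\F_2^{2d}$. Two of them are adjacent if the standard symplectic form takes the value $1$ on them. Any two vertices have a common neighbor, so $H$ is connected and contains a triangle. Over $\F_2$, the matrix $A_H$ has rank $2d$, so $\rho(H)\le2d$.

Let $P\times Q$ be a non-empty rectangle, and let $P$ span a space of dimension $j$. The set $P$ lies in an affine hyperplane of its span, and the elements of $Q$ satisfy $j$ independent affine equations. Thus $|P||Q|\le2^{j-1}\cdot2^{2d-j}=2^{2d-1}$. Each row contains exactly $2^{2d-1}$ ones. So covering by single rows is optimal, and $\beta(H)=|V(H)|$.

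\medskip\noindent\textbf{Part b).}
We use a Dowling geometry~\cite{Dow}. Let $p$ be a prime and $\Gamma=\mathbb Z_p\times\mathbb Z_p$. The matrix $A$ has rows $e_1,e_2,e_3$ and $(i,j,g)$, for $1\le i<j\le3$ and $g\in\Gamma$. It has columns $f_1,f_2,f_3$ and $y\in\Gamma^3$. Row $e_i$ has ones in column $f_i$ and in all columns $y$. Row $(i,j,g)$ has ones in columns $f_i,f_j$ and in those columns $y$ for which $y_i-y_j\ne g$. Let $H$ be the connected bipartite graph with biadjacency matrix $A$.

Suppose that $M$ has support $A$ and rank at most $3$ over a field $\F$. The rows $M[e_i,\cdot]$ are independent, so they form a basis of the row space. The columns $f_1,f_2,f_3$ show that row $(i,j,g)$ is a non-zero multiple of $M[e_i,\cdot]-\lambda_{ij}(g)M[e_j,\cdot]$, with $\lambda_{ij}(g)\neq0$. Therefore
\[
M[e_i,y]/M[e_j,y]=\lambda_{ij}(g)\quad\text{if and only if}\quad y_i-y_j=g.
\]
It follows that $\lambda_{12}$ is injective and $\lambda_{13}(g+g')=\lambda_{12}(g)\lambda_{23}(g')$. Hence $g\mapsto\lambda_{12}(g)/\lambda_{12}(0)$ embeds $\Gamma$ into the multiplicative group of $\F$. Finite subgroups of that group are cyclic, a contradiction. So $\sr(A)\ge4$.

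Now let $\chi$ be a uniformly random complex character of $\Gamma$. Represent $e_i$ and $f_i$ by the $i$-th unit vector of $\mathbb C^3$. Represent $(i,j,g)$ by $e_i-\chi(g)e_j$, and $y$ by $(\chi(y_1),\chi(y_2),\chi(y_3))$. The dot products form a matrix of rank at most $3$ that vanishes wherever $A$ does. At any other position it is non-zero with probability at least $1-1/p$.

As in Lemma~\ref{lem:cover}~(2), the supports of $\Oh(b)\cdot(p/(p-1))^b$ Kronecker products of $b$ such matrices cover $A^{\otimes b}$. A generic linear combination of these products has support exactly $A^{\otimes b}$. Thus $\rho(A)\le3p/(p-1)$, and it suffices to take $p$ large.

\medskip\noindent\textbf{Part c).}
We play two characteristics against each other, as in the constructions of Frankl and Wilson~\cite{FW} and Alon~\cite{Alon}. Fix a prime $p$ and put $m=p^2-1$. For a large integer $t$, let $N=t^m$ and $r=(mt+1)^{p-1}$.

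Let $D$ be the $N\times N$ matrix of Hamming distances between words in $[t]^m$. It is a sum of $m$ matrices, each with at most $t$ distinct rows, so it has rank at most $mt$ over every field. Rank is submultiplicative under entrywise products. So applying a polynomial of degree at most $p-1$ to the entries of $D$ gives a matrix of rank at most $r$.

Let $A$ have ones exactly where $p$ divides the distance. Let $B$ have zeros exactly where the distance is one of $p,2p,\ldots,(p-1)p$. The only positions where both matrices have a $1$ are on the diagonal.

In characteristic $p$, the matrix $\widehat A$ with entries $1-D[x,y]^{p-1}$ has support $A$ and rank at most $r$. Next, define
\[
\widehat B[x,y]:=\frac1{(p-1)!}\prod_{j=1}^{p-1}(D[x,y]-jp).
\]
These entries are integers. Indeed, $p$ is invertible modulo $(p-1)!$, so the product is congruent to $p^{p-1}$ times a product of $p-1$ consecutive integers. Over $\mathbb Q$, the matrix $\widehat B$ has support $B$ and rank at most $r$. Hence it has rank at most $r$ over every field. Its diagonal entries are $\pm p^{p-1}$, which is non-zero in every characteristic other than $p$.

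Let $H$ be obtained from the disjoint union of the bipartite graphs of $A$ and $B$ by adding a vertex adjacent to all others. Then $H$ is connected and non-bipartite.

Let $M$ have support $A_H^{\otimes b}$ over some field. If the characteristic is not $p$, take a submatrix of $M$ with support $A^{\otimes b}$, and multiply it entrywise by $\widehat B^{\otimes b}$. If the characteristic is $p$, use $B^{\otimes b}$ and $\widehat A^{\otimes b}$ instead. In both cases we get a non-singular diagonal matrix of order $N^b$. So $\operatorname{rank}(M)\cdot r^b\ge N^b$, and
\[
\rho(H)\ge N/r=\Omega\big(t^{p(p-1)}\big).
\]

On the other hand, the ones of $A_H$ are partitioned among six blocks: two copies of $A$, two copies of $B$, an all-one row, and an all-one column. Take a permutation submatrix of $A_H^{\otimes b}$, and classify its $1$-entries by the block used in each of the $b$ coordinates.

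A class that uses $A$ in $i$ coordinates and $B$ in $j$ coordinates gives a permutation submatrix of $A^{\otimes i}\otimes B^{\otimes j}$. Ranks over $\F_p$ and over $\mathbb Q$ bound its order by
\[
\min\{r^iN^j,\,N^ir^j\}\le(Nr)^{(i+j)/2}.
\]
Summing over all classes gives at most $(4\sqrt{Nr}+2)^b$ entries. So
\[
\mimsup(H)\le4\sqrt{Nr}+2=\Oh\big(t^{(p+2)(p-1)/2}\big).
\]
The ratio of the two exponents of $t$ is $2p/(p+2)$. Choose $p$ so that this exceeds $2-\eps$, and let $t$ grow.
\end{proof}

Piecyk and Rz\k{a}\.zewski~\cite{PR} proposed cycles $C_h$, for $h\ge5$, as a test case. Put $d=h$ if $h$ is odd, and $d=h/2$ if $h$ is even. Up to reordering, $A_{C_h}$ is the support of $I-P$, where $P$ is the cyclic shift matrix of order $d$. It has $2d$ ones and its rectangles have at most two entries, so $\beta(C_h)=d$. Thus the base $d$ of the treewidth algorithm is optimal for pure dynamic programming. The matrix $I-P$ has rank $d-1$ and contains a triangular submatrix of order $d-1$ with non-zero diagonal. Kronecker powers of this submatrix are again triangular, so $\rho(C_h)=d-1$.

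\subsection{Further research directions}

The main open problem is Question~\ref{q} for unrestricted algorithms. Theorem~\ref{thm:sep}~c) suggests a concrete case to study. There, the best rank bound for a cut comes from different fields, depending on the types of the crossing edges. Can an algorithm change the field during the computation, at a cost nearly linear in the table size?

It would also be interesting to find the optimal base for general monotone Boolean circuits, where the two sides of a conjunction may share variables. Already for $q$-\textsc{Coloring} with lists, we do not know whether they can beat $4-2/\lceil q/2\rceil$.

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon. The Shannon capacity of a union. \emph{Combinatorica} 18, 1998.
\bibitem{ACJR} M. Arenas, L. A. Croquevielle, R. Jayaram, C. Riveros. \#NFA admits an FPRAS: efficient enumeration, counting, and uniform generation for logspace classes. \emph{J. ACM} 68, 2021.
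\bibitem{BV} C. Berkholz, H. Vinall-Smeeth. Factorised representations of join queries: tight bounds and a new dichotomy. arXiv:2503.20438.
\bibitem{BKKRT} A. L. Buchsbaum, H. Karloff, C. Kenyon, N. Reingold, M. Thorup. OPT versus LOAD in dynamic storage allocation. STOC 2003.
\bibitem{Dow} T. A. Dowling. A class of geometric lattices based on finite groups. \emph{J. Combin. Theory Ser. B} 14, 1973.
\bibitem{FW} P. Frankl, R. M. Wilson. Intersection theorems with geometric consequences. \emph{Combinatorica} 1, 1981.
\bibitem{GMNPR} C. Groenland, I. Mannens, J. Nederlof, M. Piecyk, P. Rz\k{a}\.zewski. Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic rank parameters. arXiv:2312.03859.
\bibitem{GMNS} C. Groenland, I. Mannens, J. Nederlof, K. Szil\'agyi. Tight bounds for counting colorings and connected edge sets parameterized by cutwidth. STACS 2022.
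\bibitem{JN} B. M. P. Jansen, J. Nederlof. Computing the chromatic number using graph decompositions via matrix rank. \emph{Theoret. Comput. Sci.} 795, 2019.
\bibitem{JS} M. Jerrum, M. Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM} 29, 1982.
\bibitem{Jukna} S. Jukna. Lower bounds for tropical circuits and dynamic programs. arXiv:1406.3065.
\bibitem{KKN} M. Karchmer, E. Kushilevitz, N. Nisan. Fractional covers and communication complexity. \emph{SIAM J. Discrete Math.} 8, 1995.
\bibitem{KN} K. Kluk, J. Nederlof. Lower bounds on pure dynamic programming for connectivity problems on graphs of bounded path-width. arXiv:2512.23121.
\bibitem{Kor} T. Korhonen. Lower bounds on dynamic programming for maximum weight independent set. ICALP 2021.
\bibitem{LV} M. Lampis, M. Vasilakis. The primal pathwidth ETH. arXiv:2612.30809.
\bibitem{LMS} D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14, 2018.
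\bibitem{Lov} L. Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13, 1975.
\bibitem{Nisan} N. Nisan. Lower bounds for non-commutative computation. STOC 1991.
\bibitem{OPR} K. Okrasa, M. Piecyk, P. Rz\k{a}\.zewski. Full complexity classification of the list homomorphism problem for bounded-treewidth graphs. ESA 2020.
\bibitem{PR} M. Piecyk, P. Rz\k{a}\.zewski. Fine-grained complexity of the list homomorphism problem: feedback vertex set and cutwidth. STACS 2021. arXiv:2009.11642.
\bibitem{RS} N. Robertson, P. D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
\end{thebibliography}

\end{document}
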